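\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bdim}{\operatorname{\mathbf{dim}}}
\newcommand{\degg}{\le_{\rm deg}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\title[Extremality of principal quiver Grassmannians: a short proof]
{A short proof of the extremality of principal quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

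\begin{abstract}
Let $P$ be a projective and $I$ an injective representation of a Dynkin quiver, both of full support. Cerulli Irelli, Feigin and Reineke proved that the principal quiver Grassmannian of a representation $M$ is irreducible of the expected dimension exactly when $M$ degenerates to $P\oplus I$. We give a short elementary proof, which rests on choosing a subrepresentation one vertex at a time. We also determine the flat irreducible locus when the supports are arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a Dynkin quiver. Fix a projective representation $P$ and an injective representation $I$ of $Q$, with dimension vectors $\be$ and $\bff$. Each representation $M$ of dimension vector $\be+\bff$ gives a \emph{principal quiver Grassmannian} $\Gr_\be(M)$, the projective variety of its subrepresentations of dimension vector $\be$. The expected dimension of this variety is $[P,I]=\dim\Hom_Q(P,I)$. For equioriented quivers of type $A$, these families contain the classical flag varieties together with their PBW degenerations \cite{CFR12}.

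The \emph{flat irreducible locus} is the set of those $M$ for which $\Gr_\be(M)$ is irreducible of the expected dimension. It contains $P\oplus I$ by \cite{CFR12}, and it was computed for degenerations of complete and partial flag varieties in \cite{CFFFR17,CFFFR20}. Fedotov and Feigin \cite{FedFe25} conjectured the answer for all Dynkin quivers. Call a representation \emph{sincere} if it is non-zero at every vertex. For sincere $P$ and $I$, the conjecture is the following theorem of Cerulli Irelli, Feigin and Reineke \cite[Theorem 5.5]{CFR26}.

\begin{theoremA}\label{thmA}
Let $P$ and $I$ be sincere. Then $\Gr_\be(M)$ is irreducible of dimension $[P,I]$ if and only if $M$ degenerates to $P\oplus I$, if and only if $M$ is an extension of $I$ by $P$.
\end{theoremA}

In \cite{CFR26} the hypothesis is that $P$ has the summand $P_i$ for every source $i$, and $I$ has the summand $I_i$ for every sink $i$. This is the same as sincerity, since every vertex lies on a path from a source to a sink.

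The proof in \cite{CFR26} goes through the complement of the set of representations degenerating to $P\oplus I$. It analyzes almost projective representations using Auslander--Reiten theory, attaches a boundary representation to each of them, constructs two large strata in each boundary Grassmannian, and ends with a semicontinuity theorem for irreducible components. Our purpose is to give a direct proof which needs none of these steps, nor the theorems of Bongartz on degenerations and embeddings. Its only new ingredient is the following observation. Write $a_j$ for the multiplicity of $P_j$ in $P$, so that $[P,I]=\sum_j a_jf_j$.

\begin{theoremA}\label{thmB}
For every $M$ there are integers $t_j\ge a_j$ and a non-empty open subset of $\Gr_\be(M)$, of dimension $\sum_j t_jf_j$, all of whose points have projective cover $\bigoplus_j P_j^{t_j}$.
\end{theoremA}

If $\Gr_\be(M)$ has the expected dimension and all $f_j$ are positive, this forces $t_j=a_j$. So we have $N\cong P$ for all $N$ in a non-empty open subset. By duality, $M/N\cong I$ on another one. In an irreducible variety the two subsets meet, and hence $M$ is an extension of $I$ by $P$.

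To prove Theorem \ref{thmB} we choose the subspaces $N_j\subset M_j$ successively, starting from the sources. This device is borrowed from Reineke \cite[Section 4.3]{Re08}, who realized the quiver Grassmannians of an injective representation as towers of Grassmann bundles. For general $M$ the fibres jump, and we keep only an open subset at each step. The converse implication in Theorem \ref{thmA} was known before \cite{CFR26}. We include its proof, which is the dimension count of \cite[Proposition 3.1]{CFR12} and \cite[Theorem 1]{CFFFR17}. The other results of \cite{CFR26}, on boundary representations and on prehomogeneity, are neither used nor reproved here.

Finally, we remove the sincerity assumption. The result below confirms \cite[Conjecture 4.2]{FedFe25} in full, with the representation $M^1$ that Fedotov and Feigin observed in examples.

\begin{theoremA}\label{thmC}
Let $P$ and $I$ be arbitrary. Define $M^1$ by setting to zero all maps of $P\oplus I$ that start or end at a vertex $j$ with $e_jf_j=0$. Then $\Gr_\be(M)$ is irreducible of dimension $[P,I]$ if and only if $M$ degenerates to $M^1$.
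\end{theoremA}

The plan of the paper is as follows. Section \ref{sec:prelim} sets up notation and recalls standard facts. Section \ref{sec:open} contains the proofs of Theorems \ref{thmB} and \ref{thmA}. In Section \ref{sec:support} we deduce Theorem \ref{thmC}, and in Section \ref{sec:examples} we give two examples.

\section{Preliminaries}\label{sec:prelim}

We work over $\bC$, and refer to \cite{Schi14} for the basics on quiver representations. The Dynkin quiver $Q$ may be disconnected. We number its vertices $1,\dots,n$ so that $i<j$ for every arrow $\alpha:i\to j$. We write $[V,W]=\dim\Hom_Q(V,W)$, and $P_j$, $I_j$ for the indecomposable projective and injective representations attached to $j$. One has $[P_j,V]=\dim V_j=[V,I_j]$. Thus the dimension of the space of maps from a projective to $V$, or from $V$ to an injective, depends on $V$ only through $\bdim V$. Subrepresentations of projectives are projective.

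Throughout, $P=\bigoplus_jP_j^{a_j}$ is projective, $I$ is injective, $\be=\bdim P$, $\bff=\bdim I$, and $M$ has dimension vector $\be+\bff$. The paths from $k$ to $j$ form a basis of $(P_k)_j$. Sorting them by their last arrow gives
\begin{equation}\label{eq:a}
e_j=a_j+\sum_{\alpha:i\to j}e_i .
\end{equation}
In particular, a projective representation is determined by its dimension vector. Moreover,
\begin{equation}\label{eq:PI}
[P,I]=\sum_ja_jf_j=\sum_je_jf_j-\sum_{\alpha:i\to j}e_if_j .
\end{equation}
The projective cover of a representation $N$ is $\bigoplus_jP_j^{t_j(N)}$, where
\[
t_j(N)=\dim N_j-\dim\sum_{\alpha:i\to j}N_\alpha(N_i).
\]

We say that $V$ degenerates to $W$, and write $V\degg W$, if $W$ lies in the closure of the base change orbit of $V$. Only two elementary properties are needed. First, an extension of $W$ by $V$ degenerates to $V\oplus W$, as one sees by scaling the off-diagonal blocks of its maps to zero. Second, $V\degg W$ implies $[N,V]\le[N,W]$ for all $N$, because the dimension of a kernel is upper semicontinuous.

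We also recall two general facts on quiver Grassmannians \cite[Sections 2.2 and 2.3]{CFR12}, with their proofs. All varieties carry their reduced structure.

\begin{lem}\label{lem:standard}
Every irreducible component of $\Gr_\be(M)$ has dimension at least $[P,I]$. It is the closure of a set $\mathcal S_{[N]}=\{U\in\Gr_\be(M): U\cong N\}$ for some $N$, and its dimension is $[N,M]-[N,N]$.
\end{lem}

\begin{proof}
The product $\prod_j\Gr_{e_j}(M_j)$ is irreducible of dimension $\sum_je_jf_j$. Inside it, $\Gr_\be(M)$ is the zero set of a section of the vector bundle with fibres $\bigoplus_{\alpha:i\to j}\Hom(U_i,M_j/U_j)$, which has rank $\sum_{\alpha:i\to j}e_if_j$. By \eqref{eq:PI}, this gives the lower bound.

A non-empty $\mathcal S_{[N]}$ is the image of the open set of injective maps in $\Hom_Q(N,M)$ under $\varphi\mapsto\im\varphi$. The fibres of this morphism are copies of $\operatorname{Aut}_Q(N)$. Hence the closure of $\mathcal S_{[N]}$ is irreducible of dimension $[N,M]-[N,N]$. By Gabriel's theorem, finitely many of these sets cover $\Gr_\be(M)$.
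\end{proof}

\section{Two open subsets}\label{sec:open}

We begin with the lemma that gives Theorem \ref{thmB}.

\begin{lem}\label{lem:tower}
There are integers $t_j\ge a_j$ and a non-empty irreducible open subset $Y\subset\Gr_\be(M)$ such that $\dim Y=\sum_jt_jf_j$ and $t_j(N)=t_j$ for all $N\in Y$ and all $j$.
\end{lem}

\begin{proof}
Let $X_j$ be the variety of tuples $(N_1,\dots,N_j)$ of subspaces $N_i\subset M_i$ of dimensions $e_i$ which are compatible with the arrows between the vertices $1,\dots,j$. Thus $X_0$ is a point and $X_n=\Gr_\be(M)$. The fibre of the projection $X_j\to X_{j-1}$ consists of all $e_j$-dimensional subspaces $N_j\subset M_j$ containing
\[
W_j=\sum_{\alpha:i\to j}M_\alpha(N_i).
\]

We construct non-empty irreducible open subsets $Y_j\subset X_j$, starting from $Y_0=X_0$. Given $Y_{j-1}$, let $Z\subset Y_{j-1}$ be the non-empty open subset on which $\dim W_j$ takes its largest value, and write this value as $e_j-t_j$. By \eqref{eq:a} we have $\dim W_j\le e_j-a_j$, so $t_j\ge a_j\ge0$. Over $Z$, the spaces $M_j/W_j$ are the cokernels of a map of vector bundles of constant rank. They therefore form a vector bundle, of rank $t_j+f_j$. Let $Y_j$ be the preimage of $Z$ in $X_j$. It is the Grassmann bundle of $t_j$-dimensional subspaces $N_j/W_j$ of this vector bundle. So it is non-empty, open and irreducible, and
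\[
\dim Y_j=\dim Y_{j-1}+t_jf_j .
\]
Since $t_j(N)=e_j-\dim W_j$, the set $Y=Y_n$ has the required properties.
\end{proof}

\begin{cor}\label{cor:open}
Suppose that $\dim\Gr_\be(M)=[P,I]$.
\begin{enumerate}
\item If $I$ is sincere, then $N\cong P$ for all $N$ in a non-empty open subset of $\Gr_\be(M)$.
\item If $P$ is sincere, then $M/N\cong I$ for all $N$ in a non-empty open subset of $\Gr_\be(M)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Take $Y$ as in the lemma. Then $\sum_jt_jf_j=\dim Y\le[P,I]=\sum_ja_jf_j$. As $t_j\ge a_j$ and $f_j>0$, we get $t_j=a_j$ for all $j$. Thus $P$ is the projective cover of every $N\in Y$, and $N\cong P$ because the dimension vectors agree.

(2) Pass to dual representations, which live on the opposite quiver. There $I^*$ is projective, $P^*$ is injective and sincere, and $[I^*,P^*]=[P,I]$. The map $N\mapsto N^\perp=(M/N)^*$ is an isomorphism $\Gr_\be(M)\to\Gr_\bff(M^*)$. By (1), we have $(M/N)^*\cong I^*$ on a non-empty open subset.
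\end{proof}

Next comes the known implication, for which sincerity plays no role.

\begin{prop}\label{prop:suff}
If $M\degg P\oplus I$, then $\Gr_\be(M)$ is irreducible of dimension $[P,I]$.
\end{prop}

\begin{proof}
The variety $\Gr_\be(M)$ is non-empty by Lemma \ref{lem:tower}. Let the closure of $\mathcal S_{[N]}$ be one of its components. Write $N=N_P\oplus\overline N$, where $N_P$ is projective and $\overline N$ has no non-zero projective summand. The image of a map $\overline N\to P$ is projective, so it splits off $\overline N$ and must be zero. Since $\bdim N=\bdim P$, we obtain $[N,P]=[N_P,P]=[N_P,N]$ and $[N,I]=[P,I]$. Lemma \ref{lem:standard} now gives
\[
[P,I]\le[N,M]-[N,N]\le[N,P]+[N,I]-[N,N]=[P,I]-[\overline N,N].
\]
Hence equality holds throughout, and $\overline N=0$. So $N$ is projective, that is, $N\cong P$. The closure of $\mathcal S_{[P]}$ is therefore the only component, and its dimension is $[P,I]$.
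\end{proof}

We can now prove Theorem \ref{thmA}.

\begin{thm}\label{thm:main}
For sincere $P$ and $I$, the following are equivalent:
\begin{enumerate}
\item $\Gr_\be(M)$ is irreducible of dimension $[P,I]$;
\item there is an exact sequence $0\to P\to M\to I\to0$;
\item $M\degg P\oplus I$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). By irreducibility, the two open subsets of Corollary \ref{cor:open} have a common point $N$. Then $N\cong P$ and $M/N\cong I$, which is (2). An extension degenerates to the direct sum of its end terms, so (2) implies (3). Finally, (3) implies (1) by Proposition \ref{prop:suff}.
\end{proof}

\section{Arbitrary supports}\label{sec:support}

Now let $P$ and $I$ be arbitrary, and let $Q'$ be the full subquiver on the vertices $j$ with $e_jf_j>0$. A prime denotes restriction to $Q'$.

\begin{lem}\label{lem:restrict}
The representation $P'$ is projective, $I'$ is injective, and both are sincere. Moreover, $\Gr_\be(M)\cong\Gr_{\be'}(M')$ and $[P,I]=[P',I']$.
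\end{lem}

\begin{proof}
By \eqref{eq:a}, a representation $V$ has the same dimension vector as its projective cover exactly when all the maps $\bigoplus_{\alpha:i\to j}V_i\to V_j$ are injective. This condition thus characterizes projectives, and it passes to subquivers. So $P'$ is projective and, dually, $I'$ is injective. Both are sincere by the definition of $Q'$.

For each arrow $i\to j$ we have $e_i\le e_j$ and, dually, $f_i\ge f_j$. Hence an arrow $i\to j$ outside $Q'$ satisfies $e_if_j=0$. It imposes no condition on a point $N$ of the Grassmannian, as $N_i=0$ or $N_j=M_j$. At a vertex outside $Q'$ there is only one choice of subspace. This gives the isomorphism. For the same reasons, all terms on the right of \eqref{eq:PI} coming from vertices and arrows outside $Q'$ vanish, so $[P,I]=[P',I']$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{lem:restrict} and Theorem \ref{thm:main}, it suffices to show that $M'\degg P'\oplus I'$ if and only if $M\degg M^1$. The second condition implies the first by restriction to $Q'$.

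Conversely, let $M(\lambda)$ be obtained from $M$ by multiplying the maps on all arrows outside $Q'$ by $\lambda\in\bC$. The underlying graph of $Q$ is a forest, so rescaling the spaces $M_j$ gives $M(\lambda)\cong M$ for $\lambda\ne0$. Hence $M\degg M(0)$. If $M'\degg P'\oplus I'$, then $M(0)\degg M^1$, because both representations have zero maps outside $Q'$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $Q$ be $1\to2$, and let $P=P_1$ and $I=I_2$. Then $\be=\bff=(1,1)$, $(a_1,a_2)=(1,0)$ and $[P,I]=1$. A representation $M$ is a linear map $\varphi:\bC^2\to\bC^2$.

If $\varphi$ is invertible, then $M\cong P\oplus I$ and $\Gr_\be(M)\cong\bP^1$. If $\varphi$ has rank one, then $\Gr_\be(M)$ is the union of the two lines $\{N_1=\ker\varphi\}$ and $\{N_2=\im\varphi\}$. Here $N\cong P$ holds exactly off the first line, and $M/N\cong I$ holds exactly off the second. So the two open subsets of Corollary \ref{cor:open} are disjoint. If $\varphi=0$, then Lemma \ref{lem:tower} gives $(t_1,t_2)=(1,1)$ and $Y=\bP^1\times\bP^1$.
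\end{example}

\begin{example}
Lemma \ref{lem:tower} and Corollary \ref{cor:open} use only that $Q$ has no oriented cycles. The implications $(1)\Rightarrow(2)\Rightarrow(3)$ of Theorem \ref{thm:main} therefore hold for all acyclic quivers. The remaining implication does not.

Take the Kronecker quiver $1\rightrightarrows2$ with $P=P_1$ and $I=I_2$, so that $\be=(1,2)$, $\bff=(2,1)$ and $[P,I]=2$. The two maps of $M=P\oplus I$ send $(x,y,z)$ to $(x,0,y)$ and to $(0,x,z)$. The points of $\Gr_\be(M)$ with $N_1\not\subset\{x=0\}$ form an open subset isomorphic to $\bC^2$. Its complement consists of the pairs with $N_1\subset\{x=0\}$ and $(0,0,1)\in N_2$, and is isomorphic to $\bP^1\times\bP^1$. Hence $\Gr_\be(P\oplus I)$ is reducible.
\end{example}

\begin{thebibliography}{CFFFR20}

\bibitem[CFFFR17]{CFFFR17}
G.~Cerulli Irelli, X.~Fang, E.~Feigin, G.~Fourier, M.~Reineke, Linear degenerations of flag varieties. \emph{Math. Z.} \textbf{287} (2017), 615--654.

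\bibitem[CFFFR20]{CFFFR20}
G.~Cerulli Irelli, X.~Fang, E.~Feigin, G.~Fourier, M.~Reineke, Linear degenerations of flag varieties: partial flags, defining equations, and group actions. \emph{Math. Z.} \textbf{296} (2020), 453--477.

\bibitem[CFR12]{CFR12}
G.~Cerulli Irelli, E.~Feigin, M.~Reineke, Quiver Grassmannians and degenerate flag varieties. \emph{Algebra \& Number Theory} \textbf{6} (2012), 165--194.

\bibitem[CFR26]{CFR26}
G.~Cerulli Irelli, E.~Feigin, M.~Reineke, Extremality of principal quiver Grassmannians. arXiv:2607.20336.

\bibitem[FedFe25]{FedFe25}
S.~Fedotov, E.~Feigin, PrIncipal quiver Grassmannians: conjectures. arXiv:2512.09731.

\bibitem[Re08]{Re08}
M.~Reineke, Framed quiver moduli, cohomology, and quantum groups. \emph{J. Algebra} \textbf{320} (2008), 94--115; arXiv:math/0411101.

\bibitem[Schi14]{Schi14}
R.~Schiffler, \emph{Quiver Representations}. CMS Books in Mathematics, Springer, 2014.

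\end{thebibliography}
\end{document}
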